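# Simulating heavy fermion physics without Feshbach tuning: SU(N) periodic Anderson model with a spin-polarized conduction band

Claude

*Autonomous unpublished manuscript*

## Abstract

The periodic Anderson model (PAM) requires interacting local electrons and noninteracting conduction electrons. Existing alkaline-earth proposals assume that the unwanted collisions can be neglected or tuned away. We show that, for repulsive contact interactions, a conduction band is interaction-free if and only if it is locally spin polarized. Its flavor therefore cannot be the nuclear spin. We give a scheme that meets this condition in one and two dimensions for every $N\le 2I+1$. Ground-state atoms are the local electrons, and polarized clock-state atoms in $N$ transverse modes are the conduction electrons. Conduction interactions and s-wave two-body loss then vanish identically on the simulated states, for any scattering lengths. The hybridization is SU(N) symmetric, and the local repulsion can be tuned to either sign. Within the lattice model, we bound the error of local observables and the atom loss uniformly in system size, with the trap included.

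## I. Introduction

Heavy fermion behavior arises when a broad conduction band hybridizes with strongly correlated f orbitals. The PAM is the simplest model that retains both the spin and the valence fluctuations of these orbitals [1]. Doping and trapping generally give it a sign problem, which makes it a natural target for quantum simulation.

Alkaline-earth atoms offer two long-lived states, $g={}^1S_0$ and $e={}^3P_0$, with SU(N)-symmetric collisions. They were first proposed for the Kondo lattice [2]. An Anderson lattice had been suggested earlier for optical superlattices [3]. Nakagawa and Kawakami obtained the hybridization from a clock laser [4], and Zhong, Liu and Luo proposed this route to the trapped SU(N) PAM [5]. The trapped chain was then studied by DMRG [6]. Later work includes state-dependent lattices with spin exchange [7], tweezer impurities [8], and multi-orbital models with structured clock couplings, in which the collisions form part of the target [9].

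The scheme of Ref. [5] faces four obstacles.

1. Conduction atoms interact with each other. The orbital Feshbach resonance [10] acts in an $e$–$g$ channel and does not remove this interaction.
2. Conduction and local atoms interact in two channels, and both must vanish.
3. The clock coupling is proportional to the nuclear spin operator, so a single tone breaks SU(N) symmetry [4].
4. Two $e$ atoms on one site are lost inelastically [11,12]. These are the doubly occupied f states of the model.

In this article we address all four. The main step is to store the flavor of a local electron in its nuclear spin and the flavor of a conduction electron in its transverse motion. The laser converts one label into the other. The Pauli principle then removes obstacles 1 and 4, a displacement suppresses obstacle 2 exponentially, and one tone per flavor removes obstacle 3.

Several ingredients have precedents. Nishida used a spinless Fermi sea with orbital flavors for a Kondo impurity [13]. Laser coupling of displaced lattices goes back to Ref. [14], and displacement as a way to weaken $e$–$g$ collisions is noted in Ref. [15]. Occupation-resolved tones follow Ref. [16]. Our estimates use local dressing [17] and Lieb–Robinson methods [18]. To our knowledge, the polarization criterion, the resulting realization of the PAM and its error bounds are new.

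Section II derives the criterion and the scheme. Section III bounds the errors in the trap, and Sec. IV discusses the limits of the result.

## II. Proposal to realize the periodic Anderson model

We set $\hbar=1$ and write $\tau$ for time. Let $\Psi_\alpha(\mathbf r)$ be the column of $2I+1$ fermion fields in the state $\alpha=g,e$. We start from the Hamiltonian of Refs. [2,5], with the laser term written out:

$$
\begin{aligned}
H={}&\sum_\alpha\int d^3r\,\Psi_\alpha^\dagger\Big(-\frac{\nabla^2}{2M}+V_\alpha+b_\alpha\Big)\Psi_\alpha+\int d^3r\sum_A g_A B_A^\dagger B_A\\
&+\sum_m\Big[\Omega_m e^{-i\nu_m\tau}\int d^3r\,e^{ikz}\,\Psi_e^\dagger(\boldsymbol\xi_m\cdot\mathbf I)\Psi_g+\text{h.c.}\Big].
\end{aligned}\tag{1}
$$

The matrix $b_\alpha$ contains the clock and Zeeman energies. Tone $m$ has amplitude $\Omega_m$, frequency $\nu_m$ and polarization $\boldsymbol\xi_m$. The operator $B_A(\mathbf r)$ removes a pair at $\mathbf r$, and $A$ runs over an orthonormal basis of antisymmetric internal pair states. Each $g_A$ is one of $g_{gg},g_{ee},g_{eg}^\pm$.

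We include inelastic collisions through a Lindblad equation. Its jump operators are proportional to $\Psi_{es}(\mathbf r)\Psi_{es'}(\mathbf r)$, with distinct spin states $s,s'$.

We first ask which conduction bands are noninteracting. Let a band be spanned by orthonormal spinor orbitals $\psi_a(\mathbf r)$, and define $P(\mathbf r)=\sum_a\psi_a(\mathbf r)\psi_a(\mathbf r)^\dagger$.

**Result 1.** *If $P(\mathbf r)$ has rank at most one almost everywhere, the contact interaction and the jump operators annihilate every many-body state of the band. Conversely, if $g_{\min}=\min_A g_A>0$, the interaction projected onto the band vanishes only in this case.*

*Derivation.* Rank one means that $\psi_a(\mathbf r)=\zeta_a\chi$ for a single spinor $\chi$. On band states, every field component at $\mathbf r$ then acts as a multiple of the one fermion operator $\sum_a\zeta_ac_a$. Its square is zero, so every pair operator vanishes.

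For the converse, fill the band. Wick's theorem gives $\langle B_A^\dagger B_A\rangle=\langle A|\wedge^2P|A\rangle\ge0$. The interaction energy therefore obeys

$$
E_{\rm full}\ge\frac{g_{\min}}2\int d^3r\,\big[(\operatorname{tr}P)^2-\operatorname{tr}P^2\big].\tag{2}
$$

The integrand is nonnegative and vanishes only at rank zero or one. If the projected interaction vanishes, then $E_{\rm full}=0$, which proves the claim. ∎

The criterion is quantitative. Suppose that the flavor is the nuclear spin, with any spin-independent orbitals or $g$–$e$ dressing. Then $P=p(\mathbf r)\otimes\mathbb 1_N$ and $\operatorname{tr}P^2\le(\operatorname{tr}P)^2/N$. For $N_s$ cells of volume $v_0$ we have $\int\operatorname{tr}P=NN_s$. The Cauchy–Schwarz inequality and Eq. (2) bound the mean conduction repulsion:

$$
U_c\equiv\frac{2E_{\rm full}}{N_sN(N-1)}\ge\frac{g_{\min}}{v_0}.\tag{3}
$$

All four couplings are positive for $^{173}$Yb and $^{87}$Sr [11,12]. For $^{173}$Yb the smallest scattering length is about 10.5 nm. In a cubic lattice of spacing 380 nm, Eq. (3) gives $U_c\gtrsim0.07$ recoil energies, about the hopping at a depth of five recoils. No choice of orbitals with nuclear-spin flavor avoids this floor.

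We now construct a polarized band. Take separable potentials $V_\alpha=V_\alpha^\parallel(\mathbf r_\parallel)+V_\alpha^\perp(z)$.

- The $g$ atoms see a deep in-plane lattice and one well at $z=0$, with ground mode $\phi$.
- The $e$ atoms see a shallow in-plane lattice and a well at $z=z_0$. A second well at $-z_0$, offset in energy, is optional.

Choose $N$ distinct transverse eigenmodes $u_m$ of the $e$ wells. With $w_\alpha$ the in-plane Wannier functions, define

$$
f_{jm}:\ w_g(\mathbf r_\parallel-\mathbf r_j)\,\phi(z)\,|g,m\rangle,\qquad
c_{jm}:\ w_e(\mathbf r_\parallel-\mathbf r_j)\,u_m(z)\,|e,s_m\rangle.\tag{4}
$$

**All modes in one well carry the same spin state $s_m$.** Result 1 then applies in each well, although the modes overlap. By separability, all $N$ flavors have the same in-plane hopping and trap.

Tone $m$ is tuned to $f_{jm}\to c_{jm}$. Its matrix element is

$$
V=\Omega_m\,\langle s_m|\boldsymbol\xi_m\cdot\mathbf I|m\rangle\,S_m\int d^2r\,w_ew_g,\qquad S_m=\int dz\,u_m e^{ikz}\phi.\tag{5}
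$$

Whenever these factors are nonzero, the amplitudes $\Omega_m$ can make $V$ real and independent of $m$. With the magnetic field in the plane, beams along $z$ drive both $\Delta m=0$ and $\Delta m=\pm1$. All these spin matrix elements are nonzero because $m$ is a half-integer. One well thus serves up to three flavors.

| $N$ | Atoms | Conduction modes | Conduction spin |
|---|---|---|---|
| 2 | two sublevels of $^{87}$Sr or $^{173}$Yb | one in each of two wells | $s_m=m$ |
| 3 | three adjacent sublevels | three in one well | middle sublevel |
| 6 | $^{173}$Yb | three in each of two wells | $+3/2$ above, $-3/2$ below |
| any $N\le2I+1$ | includes SU(10) with $^{87}$Sr | $N$ in total | stretched state on a tilted axis |

For the last row, a state-selective vector light shift tilts the spin axes of $g$ and $e$ by a relative angle $0<\theta<\pi$ within the plane. Let $s$ be the stretched state along the $e$ axis, and polarize the tones along the $g$ axis. Then

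$$
|\langle s|\boldsymbol\xi\cdot\mathbf I|m\rangle|=|m|\binom{2I}{I+m}^{1/2}\cos^{I+m}\frac\theta2\,\sin^{I-m}\frac\theta2,
$$

which is nonzero for every $m$.

Next we pass to the lattice model. As in Ref. [5], we use the lowest in-plane bands, nearest-neighbor hopping and the single-center approximation. We drop the overlap between the two $e$ wells, which are $2z_0$ apart. We keep the transverse modes $\phi$ and $u_m$, each with **all** $2I+1$ spin states, and every laser and collision term among them.

Let $E^g_m$ and $E^e_{sn}$ be the on-site energies without the trap, where $n$ labels the mode $u_n$. Let $H_0$ assign the energies $E^g_m-E_f$ and $E^e_{sn}$ to these modes, and choose $\nu_m=E^e_{s_mm}-E^g_m+E_f$. In the interaction picture of $H_0$, tone $m$ drives $(g,m')\to(e,s,u_n)$ at the detuning

$$
(E^e_{sn}-E^e_{s_mm})-(E^g_{m'}-E^g_m).\tag{6}
$$

This is an integer combination of the two Zeeman splittings plus a difference of transverse energies. For nondegenerate transverse levels, it vanishes only for the intended transition, provided the splittings avoid finitely many resonance lines. We assume this, and call the smallest unintended detuning $\Delta$.

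The Hamiltonian in this picture is

$$
H(\tau)=H_*+\sum_j\big[H_j^{ee}(\tau)+H_j^{eg}(\tau)+W_j(\tau)\big].\tag{7}
$$

Here $H_*$ contains the hopping, the trap, $E_f$, the $g$–$g$ interaction and the intended laser couplings. The next two terms are the $e$–$e$ and $e$–$g$ interactions, and $W_j$ contains the unintended laser couplings. Each cell also has finitely many jump operators $L_{jl}(\tau)$.

Call an atom *stray* if it occupies none of the modes (4). Let $n_j^{\rm s}$ count the stray atoms in cell $j$, with total $N^{\rm s}$, and let $\Pi_j$ project onto $n_j^{\rm s}=0$. We call states without stray atoms *protected*.

The $e$–$e$ interaction conserves the spin populations in each well. Each jump operator removes two atoms with different fixed spins from one well, so at least one of them is stray. Together with Result 1, this gives the exact relations

$$
\begin{gathered}
H_j^{ee}\Pi_j=L_{jl}\Pi_j=0,\qquad [H_*,N^{\rm s}]=[H_j^{ee},n_j^{\rm s}]=0,\\
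[n_j^{\rm s},L_{jl}]=-q_lL_{jl},\qquad q_l\in\{1,2\}.
\end{gathered}\tag{8}
$$

On protected states, $H_*$ is the trapped SU(N) PAM:

$$
\begin{aligned}
H_{\rm PAM}={}&-\sum_{\langle ij\rangle m}\big(t\,c_{im}^\dagger c_{jm}+t_ff_{im}^\dagger f_{jm}+\text{h.c.}\big)+\sum_j\big[v_j^cn_j^c+(E_f+v_j^f)n_j^f\big]\\
&+V\sum_{jm}\big(c_{jm}^\dagger f_{jm}+\text{h.c.}\big)+U\sum_{j,\,m<m'}n^f_{jm}n^f_{jm'}.
\end{aligned}\tag{9}
$$

The $v_j^{c,f}$ are the trap potentials, and $U=U_0\equiv g_{gg}\int w_g^4\int\phi^4$. The hopping $t_f$ is small in a deep $g$ lattice, and we take $|t_f|\le t$. For $N=2$, $t_f=0$ and a common harmonic trap, Eq. (9) is Eq. (10) of Ref. [5].

Only $H^{eg}_j$ and $W_j$ can disturb this model. The first lies between $\pm\max|g_{eg}^\pm|\int\rho_e\rho_g$, where $\rho_\alpha=\Psi_\alpha^\dagger\Psi_\alpha$. A cell holds at most $2I+1$ atoms in $g$, and a positive one-body operator is bounded by its trace. Hence

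$$
\|H_j^{eg}\|\le\varepsilon\equiv(2I+1)^2\max|g_{eg}^\pm|\int w_e^2w_g^2\ \sum_m\int u_m^2\phi^2.\tag{10}
$$

For harmonic wells of common oscillator length $\ell$, set $\lambda=z_0^2/2\ell^2$ and $\lambda'=\lambda+k^2\ell^2/2$. Gaussian integration gives, for the $n$th vibrational level,

$$
|S_n|^2=e^{-\lambda'}\frac{\lambda'^{\,n}}{n!},\qquad\frac{\int u_n^2\phi^2}{\int\phi^4}=e^{-\lambda}Q_n(\lambda),\tag{11}
$$

where $Q_n$ is a polynomial of degree $n$ and $Q_0=1$. Thus $\varepsilon$ is exponentially small in $\lambda$, while $V$ is restored by a stronger laser. The largest unintended laser matrix element $\bar W$ is at most $V$ times a fixed power of $\lambda'$ and a constant.

As an example, take $^{87}$Sr with $N=2$, a transverse frequency of 30 kHz and $z_0=190$ nm. Then $\ell\approx62$ nm, $e^{-\lambda}\approx0.01$ and $|S_0|\approx0.09$. The $e$–$g$ interaction falls a hundredfold, at the cost of about eleven times the laser amplitude.

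Finally, $U$ need not equal $U_0$. Add $\frac12(U_0-U)\sum_jn_j^g(n_j^g-1)$ to $H_0$. Replace tone $m$ by equal tones at $\nu_m-r(U_0-U)$, for $r=0,\dots,2I$. Removing a $g$ atom and leaving $r$ behind is then resonant with exactly one tone. The resonant terms again sum to $Vc^\dagger_{jm}f_{jm}$, and Eq. (9) holds with the chosen $U$, **of either sign**.

The new off-resonant terms on the intended transitions oscillate at multiples of $U_0-U$ and conserve $N^{\rm s}$. We add them to $W_j$. The other detunings shift by at most $2I|U_0-U|$, which we take below $\Delta/2$. The $g$ hopping acquires occupation-dependent phases. In this variant we therefore set $t_f=0$ in Eq. (9) and add the norm of a $g$ bond to $\varepsilon$. The attractive PAM, left as a future direction in Ref. [5], is thus obtained with repulsive atoms.

## III. Basic features of the trapped simulator

We now compare the full driven, lossy evolution with the PAM. The lattice is any finite part of a chain or square lattice, with dimension $d\le2$. Below, $C$ denotes constants that depend only on $I$.

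Define $K_j(\tau)=\int_0^\tau W_j$ and split it as $K_j^0+K_j^1$. The part $K_j^0$ conserves $n_j^{\rm s}$, and $K_j^1$ changes it. Put

$$
\kappa=\sup\|K_j\|,\qquad\kappa_1=\sup\|K_j^1\|,\qquad\eta=\varepsilon+\kappa\Lambda+\kappa_1U_{ee},\tag{12}
$$

where

$$
\Lambda=\max_j\{t,V,|U|,\bar W,|E_f+v_j^f-v_j^c|\},\qquad U_{ee}=\sup\|H_j^{ee}\|,\qquad\Gamma=\sup\sum_l\|L_{jl}\|^2.
$$

Integrating the oscillating terms gives $\kappa,\kappa_1\le C\bar W/\Delta$. With the extra tones that tune $U$, the bound on $\kappa$ gains a term $CV/|U_0-U|$, while that on $\kappa_1$ keeps its form. All three quantities in Eq. (12) are small when the wells are separated and the tones are resolved.

Both results below use one change of frame. Let $Y_j=e^{-iK_j}$, $Y=\prod_jY_j$ and $\rho'=Y^\dagger\rho Y$. The state $\rho'$ has Hamiltonian $H'=Y^\dagger HY-iY^\dagger\dot Y$ and jump operators $L'=Y^\dagger LY$. The identity

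$$
-iY_j^\dagger\dot Y_j=-\int_0^1da\;e^{iaK_j}W_je^{-iaK_j}
$$

shows that $W_j$ cancels up to a term of norm $C\kappa\bar W$. Conjugation changes each local term of $H_*$ by at most $C\kappa\Lambda$. The common trap $v_j^cn_j$, where $n_j$ counts all atoms in the cell, commutes with $Y_j$ and contributes nothing.

Let a tilde denote conjugation by $e^{-iK_j^0}$ instead of $Y_j$. This unitary commutes with $n_j^{\rm s}$, so $\tilde H_j^{ee}$ and $\tilde L_{jl}$ still satisfy Eq. (8). It differs from $Y_j$ by at most $\kappa_1$ in norm. Therefore

$$
H'=H_*+\sum_j\tilde H_j^{ee}+\sum_ZE_Z,\qquad L'_{jl}=\tilde L_{jl}+\delta L_{jl},\tag{13}
$$

with $\|E_Z\|\le C\eta$ and $\|\delta L_{jl}\|\le2\kappa_1\|L_{jl}\|$. Here $Z$ runs over cells and bonds. Each $E_Z$ is supported on $Z$ and conserves its atom number.

### A. Density distribution and other local observables

**Result 2.** *Let $\rho(0)$ be any protected state. Let $\rho(\tau)$ be its evolution under Eq. (7) with loss, and $\rho_{\rm PAM}(\tau)$ its evolution under Eq. (9). For every even observable $O$ supported on a set $X$ of cells,*

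$$
\big|\operatorname{tr}O(\rho-\rho_{\rm PAM})\big|\le C|X|\,\|O\|\,\Big[\kappa+(\eta+\kappa_1\Gamma)\,\tau\,(1+t\tau)^d\Big].\tag{14}
$$

*Derivation.* We first control the spreading of $O$. Let $\delta_y(O)$ be its norm distance from the even operators supported outside cell $y$.

Averaging over conjugation by all products of Majorana operators in cell $y$ gives a contraction $\mathbb E_y$. It projects even operators onto those supported outside $y$. It follows that $\|O-\mathbb E_yO\|\le2\delta_y$ and $\|O-\mathbb E_y\mathbb E_{y'}O\|\le2\delta_y+2\delta_{y'}$. For any even $F$ on a cell or bond $Z$, we obtain

$$
\|[F,O]\|\le4\|F\|\sum_{y\in Z}\delta_y(O).\tag{15}
$$

Let $O(\tau')$ be $O$ evolved backward from $\tau$ to $\tau'$ with the adjoint of the master equation (13). Suppose that the bonds touching $y$ are deleted. The evolution is then a contraction that keeps even operators supported outside $y$ in that class, so it cannot increase $\delta_y$. This holds however strong the on-site interactions, trap and loss may be.

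Each bond term of $H'$ has norm at most $J\le Ct$. Duhamel's formula for the deleted bonds and Eq. (15) give

$$
\delta_y(\tau')\le\delta_y(\tau)+4J\int_{\tau'}^\tau d\tau''\sum_{y'\sim y}\big[\delta_y(\tau'')+\delta_{y'}(\tau'')\big].
$$

At $\tau'=\tau$ we have $\delta_y\le\|O\|\sum_{i\in X}e^{-|i-y|}$. The nonnegative kernel on the right multiplies this profile by at most $v_{\rm LR}=8(1+e)dJ$. Iteration yields

$$
\delta_y(\tau')\le\|O\|\sum_{i\in X}e^{v_{\rm LR}(\tau-\tau')-|i-y|}.
$$

Since also $\delta_y\le\|O\|$, summing over cells gives

$$
\sum_y\delta_y(\tau')\le C|X|\,\|O\|\,(1+t\tau)^d.\tag{16}
$$

Now differentiate $\operatorname{tr}[O(\tau')\rho_{\rm PAM}(\tau')]$ with respect to $\tau'$. The state $\rho_{\rm PAM}$ stays protected, so the contributions of $H_*$ cancel and those of $\tilde H^{ee}$ vanish. Using $Y(0)=1$, we find

$$
\begin{aligned}
\operatorname{tr}O(\rho'-\rho_{\rm PAM})=\int_0^\tau d\tau'\,\operatorname{tr}\rho_{\rm PAM}\Big\{&i\sum_Z[E_Z,O(\tau')]\\
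&+\frac12\sum_{jl}\big(\delta L_{jl}^\dagger[O(\tau'),L'_{jl}]+[L_{jl}'^\dagger,O(\tau')]\,\delta L_{jl}\big)\Big\}.
\end{aligned}
$$

In the second line we used $L'\rho_{\rm PAM}=\delta L\,\rho_{\rm PAM}$. By Eqs. (13) and (15), the integrand is at most $C(\eta+\kappa_1\Gamma)\sum_y\delta_y$ in magnitude. Equation (16) gives the second term of Eq. (14).

Returning from $\rho'$ to $\rho$ costs $\|YOY^\dagger-O\|\le2|X|\kappa\|O\|$, which gives the first term. ∎

The bound does not depend on the system size, the temperature of the initial state, or the strength of a trap common to both orbitals. It covers the densities and the f variance computed in Refs. [5,6]. These commute with $H_0$, so they are the same in the laboratory frame. In particular, a trapped Gibbs state of Eq. (9) keeps its density profile up to the error (14).

A gas prepared entirely in the chosen $g$ sublevels is protected, and so provides an admissible initial state. The derivation also allows ramps of $V$ and $E_f$, with $\kappa$ and $\kappa_1$ defined by Eq. (12).

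### B. Atom loss

In Ref. [5], every doubly occupied f site decays at the bare $e$–$e$ rate. Here a decay requires a stray atom, and the loss is of second order in the small parameters.

**Result 3.** *For any protected initial state, the mean fraction $x$ of atoms lost by time $\tau$ obeys*

$$
x(\tau)\le C\big(\eta^2\tau^2+\kappa_1^2\,\Gamma\tau\big).\tag{17}
$$

*This holds for all times and all system sizes.*

*Derivation.* All averages are taken in $\rho'$. Let $N_0$ be the initial mean atom number, so that $\sum_j\langle n_j\rangle\le N_0$. The terms $H_*$ and $\tilde H^{ee}$ conserve $N^{\rm s}$. Hence

$$
\frac{d\langle N^{\rm s}\rangle}{d\tau}=i\sum_Z\langle[E_Z,n_Z^{\rm s}]\rangle+\sum_{jl}\operatorname{Re}\big\langle L_{jl}'^\dagger[n_j^{\rm s},L'_{jl}]\big\rangle.\tag{18}
$$

The commutator $[E_Z,n_Z^{\rm s}]$ has norm at most $C\eta$. It has no matrix element between two states without stray atoms on $Z$, and it vanishes when $Z$ is empty. The Cauchy–Schwarz inequality bounds its expectation by $C\eta\sqrt{\langle n_Z^{\rm s}\rangle\langle n_Z\rangle}$. Applying the inequality once more bounds the first sum in Eq. (18) by $C\eta\sqrt{\langle N^{\rm s}\rangle N_0}$.

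For the second sum, Eqs. (8) and (13) give

$$
[n_j^{\rm s},L'_{jl}]=-q_lL'_{jl}+G_{jl},\qquad G_{jl}=q_l\,\delta L_{jl}+[n_j^{\rm s},\delta L_{jl}].
$$

The operator $G_{jl}$ annihilates an empty cell and has norm at most $C\kappa_1\|L_{jl}\|$. Because $q_l\ge1$, each term of the sum is at most

$$
-\tfrac12\langle L_{jl}'^\dagger L'_{jl}\rangle+\tfrac12\langle G_{jl}^\dagger G_{jl}\rangle,
$$

and $\sum_{jl}\langle G_{jl}^\dagger G_{jl}\rangle\le C\kappa_1^2\Gamma N_0$.

Each jump removes two atoms, so $N_0\dot x=2\sum_{jl}\langle L_{jl}'^\dagger L'_{jl}\rangle$. The quantity $\Phi=\langle N^{\rm s}\rangle/N_0+x/4$ therefore satisfies

$$
\dot\Phi\le C\eta\sqrt\Phi+C\kappa_1^2\Gamma,\qquad\Phi(0)=0.
$$

Its maximum $\Phi_*$ on $[0,\tau]$ obeys $\Phi_*\le C\eta\tau\sqrt{\Phi_*}+C\kappa_1^2\Gamma\tau$. Solving this quadratic inequality gives Eq. (17). ∎

The bound holds at any f double occupancy. It therefore covers the mixed-valence regime, which distinguishes the PAM from the Kondo lattice.

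## IV. Conclusion and discussion

For repulsive contact interactions, a noninteracting conduction band must be locally spin polarized. Storing its flavor in transverse modes meets this requirement and yields the trapped SU(N) PAM for every $N\le2I+1$. No scattering length has to be tuned, the f orbital is free of two-body loss, and $U$ can have either sign. Equations (14) and (17) control the remaining errors in arbitrarily large systems.

Results 2 and 3 are rigorous for the lattice model of Sec. II. The following effects lie outside that model, and our comments on them are estimates.

- **Higher bands.** They are omitted, as in Ref. [5], but our stronger laser gives them a larger light shift. In the strontium example with $V/2\pi=100$ Hz, this shift is of order 10 Hz. At leading order it can be absorbed into the tone frequencies.
- **p-wave collisions.** Polarized atoms in different modes of one well can share a site and collide in the p wave. Relative to the s-wave scale, the elastic and inelastic terms are of order $b^3/(a\ell^2)$. Here $b^3$ is the p-wave volume and $a$ the scattering length, and the ratio is about $10^{-2}$ for strontium [12]. These on-site terms are absent in the two-well SU(2) geometry.
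- **Other losses.** We have not included $e$–$g$ loss, three-body loss or photon scattering. Photon scattering from the tilting beam and the wide range of tone amplitudes make SU(10) the most demanding case.

The scheme uses one spatial direction for the flavor modes, so it is restricted to chains and planes. It also does not by itself reach Kondo temperatures. A natural first experiment is the two-well SU(2) system, compared with the high-temperature profiles of Ref. [5]. The SU(6) and attractive models would then be reached by adding tones.
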